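\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spn}[1]{\langle#1\rangle}

\title[An Exponential Improvement of Hall's Bound]{An Exponential Improvement of Hall's Bound\\ for $p$-Groups of Given Derived Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
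Burnside asked in 1913 for the least order of a $p$-group of given derived
length. Hall proved in 1934 that $G^{(d)}\ne1$ implies
$\log_p\abs G\ge2^d+d$, and later improvements have changed only the linear
term. For every odd prime we show that the leading term is not sharp:
$\log_p\abs G\ge(1+1/400)2^d$ for $d\ge2$. This follows from the inequality
$\log_p\abs G\ge4.01\cl(G'')$. Both results hold for nilpotent Lie algebras
in every characteristic other than two. We also determine, up to a constant
factor, the least composition length of a finite soluble group with
$G^{(d)}\ne1$. It has order of magnitude $9^{d/5}$, and $2^d$ among groups
of odd order.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A nilpotent group with $G^{(d)}\ne1$ has class at least $2^d$. If $G$ is a
finite $p$-group, each lower central factor contributes at least $p$ to its
order, so $\log_p\abs G\ge2^d$. For odd $p$ these two estimates cannot both
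be close to equality. By Theorem~\ref{thm:main} and
Corollary~\ref{cor:order},
\[
 \log_p\abs G\ge\Bigl(4+\frac1{100}\Bigr)\cl(G''),
\]
and consequently
\begin{equation}
\label{eq:intro}
 G^{(d)}\ne1
 \quad\Longrightarrow\quad
 \log_p\abs G\ge2^d+\frac{2^d}{400}
 \qquad(d\ge2).
\end{equation}
The constants do not depend on $p$. The same bounds hold for the dimension
of a nilpotent Lie algebra in characteristic different from two.

The problem of finding the least order of a $p$-group with $G^{(d)}\ne1$ is
due to Burnside \cite{Burnside1913}. Hall obtained the lower bound $2^d+d$
for $\log_p\abs G$ \cite{Hall1934}. Mann raised it to $2^d+2d-2$
\cite{Mann2000}, and Schneider raised it to $2^d+3d-6$ for $p\ge5$
\cite{Schneider2007}. For nilpotent Lie algebras in characteristic zero or
at least five, Bokut proved the bound $2^d+2d-1$ for $d\ge3$
\cite{Bokut1971}; see the account in \cite{Burde2012}. In the other
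direction, Hall constructed groups with $\log_p\abs G=2^{d+1}-1$ for every
odd $p$ \cite[Satz~III.17.7]{Huppert1967}. Evans-Riley, Newman, and
Schneider lowered this to $2^{d+1}-2$ for $p\ge5$ and $d\ge2$
\cite{ENS1999}. These results left open whether the minimum is
$(1+o(1))2^d$. Inequality \eqref{eq:intro} shows that it is not, for any odd
prime. It exceeds Schneider's bound for every $d\ge14$.

Our starting point was the work of Ma \cite{Ma2026}, who showed that
$G^{(d)}=\gamma_{2^d}(G)$ for all $d$ in the unipotent radicals of several
Cartan-type automorphism groups. Those groups have the largest derived
length that their class permits, but their lower central factors are large.
Groups of maximal class have the smallest possible lower central factors,
but their derived series descends too quickly to approach Hall's bound. The
question is whether one group can come close to both extremes. Coclass
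theory \cite{LeedhamGreen1994,Shalev1994} does not decide this: it applies
when the class is exponentially large in the coclass, whereas here the
coclass may be a fixed fraction of the class.

The proof takes place in the graded Lie ring $L$ of the lower central
series. If $L_i$ and $L_{i+1}$ have order $p$, the action of $L_1$ between
them is a linear form $a_i$. A group with $\log_p\abs G$ close to
$4\cl(G'')$ has long intervals of such degrees. On these intervals the forms
fall into consecutive quadruples, each spanning a space of dimension at
least three. We show that this is incompatible with the brackets from
degrees near $I$ to degrees near $2I$ and $3I$. The main difficulty is that
all of those brackets might vanish. We therefore follow a region of vanishing
brackets to its boundary, where scalar multiples of the $a_i$ are forced
into an arithmetic progression. The boundary may be far away and may meet
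components of any size. A covering argument chooses $I$ so that this happens
rarely at every scale.

The kernels of the $a_i$ are the two-step centralizers of Blackburn
\cite{Blackburn1958}. Their study through the Jacobi identity is a basic
method for graded Lie algebras of maximal class
\cite{CMN1997,CarantiNewman2000}. The idea of forcing additional lower
central factors by a Lie ring calculation is used in \cite{Schneider2007},
in a number of degrees linear in $d$. Our covering argument is the discrete
form of the one-sided Hardy--Littlewood maximal inequality.

Glasby studied the corresponding problem for finite soluble groups
\cite{Glasby1989,Glasby2005,Glasby2007}. His lower bound for the composition
length grows roughly like $1.3^d$, and his examples grow like $9^{d/5}$. For
groups of odd order his bounds have orders $7^{d/5}$ and $2^d$.
Theorem~\ref{thm:soluble} shows that in both cases the examples are optimal
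up to a constant factor. Its proof is independent of the rest of the paper
and rests on the bounds of Newman and P\'alfy for irreducible linear groups.

We do not determine the best coefficient of $2^d$ in \eqref{eq:intro}, which
lies between $1+1/400$ and $2$, and we have not optimized our constants. For
$p=2$ Theorem~\ref{thm:main} is false (Remark~\ref{rem:two}), and we do not
know whether Hall's leading term is sharp.

\section{Graded Lie algebras and defect sets}
\label{sec:setup}

\subsection{Series and lengths}

We write $G^{(0)}=G$, $G^{(1)}=G'$, $G^{(2)}=G''$, and so on for the derived
series, $\gamma_i(G)$ for the lower central series, and $\cl(G)$ for the
nilpotency class. The same notation is used for Lie algebras. The symbol
$\ell(G)$ denotes the composition length of a finite soluble group or the
dimension of a Lie algebra. Thus $\ell(G)=\log_p\abs G$ for a $p$-group. For
integers $i,j$, the interval $[i,j]$ is the set of integers $t$ with
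$i\le t\le j$.

\subsection{Narrow degrees}

Let $R$ be a commutative local ring whose residue field $F$ has
characteristic different from two. In the applications $R$ is $\Z_{(p)}$ or
a field. A graded Lie $R$-algebra
\[
 L=L_1\oplus\cdots\oplus L_c,\qquad L_c\ne0,
\]
of finite length is \emph{admissible} if, for $1\le i<c$,
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $L_{i+1}=[L_1,L_i]$;
\item no nonzero element of $L_i$ is centralized by $L_1$.
\end{enumerate}
It is convenient to adjoin $L_0=R\partial$, where $[\partial,y]=iy$ for
$y\in L_i$. Then (L1) also holds for $i=0$.

A degree $i\in[1,c]$ is \emph{narrow} if $L_i$ has length one. In that case
$L_i$ is a one-dimensional vector space over $F$, and we fix a basis vector
$e_i$. If $i$ and $i+1$ are narrow, define $a_i\in\Hom_R(L_1,F)$ by
\[
 [x,e_i]=a_i(x)e_{i+1}\qquad(x\in L_1).
\]
By (L1), $a_i\ne0$. Spans and linear dependence of forms always refer to the
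$F$-vector space $\Hom_R(L_1,F)$. If $i,i+1,j,j+1$ are narrow, the Jacobi
identity reads
\begin{equation}
\label{eq:jacobi}
 [x,[e_i,e_j]]=a_i(x)[e_{i+1},e_j]+a_j(x)[e_i,e_{j+1}].
\end{equation}

\subsection{Tight intervals}

A degree $b$ \emph{starts a block} if $b,\ldots,b+4$ are narrow and
\[
 \spn{a_b,a_{b+1}},\qquad \spn{a_{b+2},a_{b+3}}
\]
are distinct two-dimensional spaces. The four forms then span a space of
dimension at least three.

An interval $[j,j']\subseteq[1,c]$ is \emph{tight} if all its degrees are
narrow and there is a residue class modulo $4$ all of whose members in
$[j,j'-4]$ start blocks. A set $D\subseteq[1,c]$ is a \emph{defect set} for
$L$ if every subinterval of $[1,c]$ disjoint from $D$ is tight. In
particular, every degree in $[1,c]\setminus D$ is then narrow.

\section{Main theorems}
\label{sec:main}

\begin{theorem}[Class of the second derived subgroup]
\label{thm:main}
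Let $G$ be a finite $p$-group with $p$ odd, or a finite-dimensional
nilpotent Lie algebra over a field of characteristic different from two.
Then
\[
 \ell(G)\ge\Bigl(4+\frac1{100}\Bigr)\cl(G'').
\]
\end{theorem}

\begin{corollary}[Order and derived length]
\label{cor:order}
Let $G$ be as in Theorem~\ref{thm:main}. If $d\ge2$ and $G^{(d)}$ is
nontrivial, then
\[
 \ell(G)\ge\Bigl(1+\frac1{400}\Bigr)2^d .
\]
The same bound holds for the Hirsch length of a finitely generated
torsion-free nilpotent group with $G^{(d)}\ne1$.
\end{corollary}

\begin{proof}
We have $G^{(d)}=(G'')^{(d-2)}\subseteq\gamma_{2^{d-2}}(G'')$, so
$\cl(G'')\ge2^{d-2}$. For a torsion-free group, apply the result to its
rational Mal'cev Lie algebra. This algebra has the same derived length as
the group, and its dimension is the Hirsch length.
\end{proof}

\begin{remark}[The prime two]
\label{rem:two}
Let $H$ be dihedral of order $2^{m+1}$ and class $m$, and put
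$G=(H\wr C_2)\wr C_2$. For any group $K$, the derived subgroup of $K\wr C_2$
projects onto $K$. Hence $G''$ maps onto $H$ and $\cl(G'')\ge m$, while
$\ell(G)=4m+7$. Thus no coefficient larger than $4$ is possible in
Theorem~\ref{thm:main} when $p=2$.
\end{remark}

Theorem~\ref{thm:main} is deduced in Section~\ref{sec:second-derived} from
the following statement, which is proved in Sections~\ref{sec:vanishing}
and~\ref{sec:diagonal}.

\begin{theorem}[Density of defects]
\label{thm:density}
If $D$ is a defect set for an admissible Lie algebra
$L_1\oplus\cdots\oplus L_c$, then
\[
 c\le330\abs D+60.
\]
\end{theorem}

\begin{theorem}[Finite soluble groups]
\label{thm:soluble}
Let $G$ be a finite soluble group with $G^{(d)}\ne1$, where $d\ge1$. Then
\[
 \ell(G)\ge4\cdot9^{(d-9)/5}.
\]
If $\abs G$ is odd, then $\ell(G)\ge2^{d-4}$.
\end{theorem}

By \cite{Glasby2007}, there are soluble groups with $G^{(d)}\ne1$ and
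$\ell(G)<9^{(d+2)/5}$, and there are groups of odd order with $G^{(d)}\ne1$
and $\ell(G)<2^{d+1}$. Both bounds in Theorem~\ref{thm:soluble} are
therefore sharp up to a constant factor.

\section{Vanishing brackets}
\label{sec:vanishing}

In this section and the next, $L$ is admissible and $D$ is a defect set for
$L$.

\subsection{Descent to a nonvanishing row}

The first lemma needs no assumption on the lengths of the components.

\begin{lemma}[Descent]
\label{lem:descent}
Let $r,j,h\ge1$, put $k=r+j+h-1$, and suppose that $k\le c$ and
\[
 [L_r,L_i]=0\qquad(j\le i<j+h).
\]
Then there are $s\ge1$ and $z\ge h$ with $j+s+z=k$ such that
\[
 [L_{s+1},L_i]=0\quad(j\le i<j+z),
 \qquad
 [L_s,L_i]\ne0\quad(j\le i\le j+z).
\]
\end{lemma}

\begin{proof}
Let $s\ge0$ be least such that $[L_{s+1},L_i]=0$ for $j\le i<k-s$, and put
$z=k-s-j$. The value $r-1$ has this property, so $s\le r-1$ and $z\ge h$.
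Since $j<k\le c$, we have $[L_1,L_j]=L_{j+1}\ne0$. Hence $s\ge1$.

Let $j\le i<j+z$. Because $[L_{s+1},L_i]=0$, the Jacobi identity gives
\begin{equation}
\label{eq:commute}
 [x,[y,v]]=[y,[x,v]]
 \qquad(x\in L_1,\ y\in L_s,\ v\in L_i).
\end{equation}
If $[L_s,L_i]=0$, then $[L_s,L_{i+1}]=0$ by (L1). The converse follows from
(L2), since $s+i<k\le c$. Thus the spaces $[L_s,L_i]$ with $j\le i\le j+z$
are either all zero or all nonzero. The first alternative contradicts the
minimality of $s$.
\end{proof}

\subsection{Arithmetic progressions of forms}

In the next lemma the components $L_{s-1}$, $L_s$, and $L_{s+1}$ may have
any length.

\begin{lemma}[Forms along a boundary]
\label{lem:progression}
Let $s,j,z\ge1$. Suppose that all degrees in $[j,j+z+1]$ and in
$[j+s,j+s+z]$ are narrow, and that
\[
 [L_s,L_j]\ne0,\qquad [L_{s+1},L_i]=0\quad(j\le i<j+z).
\]
Then there are forms $\alpha\ne0$ and $v_i\in Fa_i$, for $j\le i\le j+z$,
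such that
\[
 v_{i+1}=v_i+\alpha\qquad(j\le i<j+z).
\]
Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $z\ge2$, then $a_j,a_{j+1},a_{j+2}$ are linearly dependent;
\item if $z\ge10$, then $[j,j+11]$ is not tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y_0\in L_s$ with $[y_0,e_j]\ne0$, and put $f_i=[y_0,e_i]$ for
$j\le i\le j+z$. Identity \eqref{eq:commute} holds for $j\le i<j+z$ and
gives
\[
 [x,f_i]=a_i(x)f_{i+1}\qquad(x\in L_1).
\]
Since $f_j$ spans $L_{j+s}$, it follows from (L1) that $f_i$ spans $L_{i+s}$
for every $i\in[j,j+z]$. Define $\lambda\colon L_s\to F$ by
$[y,e_j]=\lambda(y)f_j$. By \eqref{eq:commute} and induction on $i$,
\[
 [y,e_i]=\lambda(y)f_i\qquad(y\in L_s,\ j\le i\le j+z).
\]

We have $\lambda\ne0$ and $L_s=[L_1,L_{s-1}]$, also when $s=1$. Hence there
is $y_1\in L_{s-1}$ for which the form $\alpha(x)=\lambda([x,y_1])$ is
nonzero. Write $[y_1,e_{i+1}]=q_if_i$ with $q_i\in F$, for $j\le i\le j+z$.
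For $j\le i<j+z$, the identity
\[
 [x,[y_1,e_{i+1}]]=[[x,y_1],e_{i+1}]+[y_1,[x,e_{i+1}]]
\]
becomes $q_ia_i=\alpha+q_{i+1}a_{i+1}$. Thus $v_i=-q_ia_i$ has the required
property.

For (a), we have $v_j-2v_{j+1}+v_{j+2}=0$. This is a nontrivial relation
among the three forms, because $v_{j+2}-v_j=2\alpha\ne0$.

For (b), suppose that $[j,j+11]$ is tight. There is then $b\in[j,j+3]$ such
that both $b$ and $b+4$ start blocks. If no $v_i$ is zero, all the $a_i$
with $j\le i\le j+z$ lie in $\spn{v_j,\alpha}$. This is impossible, since
the forms of a block span at least three dimensions. Hence some $v_i$ is
zero, and all the $v_i$ lie in $F\alpha$. It follows that $a_i\in F\alpha$
whenever $v_i\ne0$. The three pairs
\[
 (a_b,a_{b+1}),\qquad(a_{b+2},a_{b+3}),\qquad(a_{b+4},a_{b+5})
\]
are each linearly independent, so at least three of $v_b,\ldots,v_{b+5}$
vanish. Two of these have indices differing by $1$ or $2$. Then $\alpha=0$
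or $2\alpha=0$, a contradiction.
\end{proof}

\subsection{Regular degrees}

Call an integer $u$ \emph{right-regular} if
\[
 \abs{D\cap[u,u+t-1]}\le t/60\qquad\text{for all }t\ge1,
\]
and call an integer $w$ \emph{left-regular} if
\[
 \abs{D\cap[w-t+1,w]}\le t/60\qquad\text{for all }t\ge1.
\]
Taking $t=59$ shows that $[u,u+58]$, respectively $[w-58,w]$, is then
disjoint from $D$.

\begin{lemma}[Covering]
\label{lem:covering}
Let $e\in\{1,2,3\}$. In each residue class modulo $e$, at most $60\abs D/e$
integers fail to be right-regular, and at most $60\abs D/e$ fail to be
left-regular.
\end{lemma}

\begin{proof}
An integer which is not right-regular lies within distance $60\abs D$ of
$D$, so there are finitely many such integers. Take the least one, say $u$,
and choose an interval $[u,u+t-1]$ containing more than $t/60$ elements of
$D$. Repeat with the least such integer beyond this interval. This covers
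all of them by disjoint intervals. An interval of the cover containing
$\delta$ elements of $D$ has fewer than $60\delta$ members. Since $e$
divides $60$, at most $60\delta/e$ of these lie in a given class modulo $e$.
Summing over the intervals proves the first assertion. The second follows by
reflection.
\end{proof}

\begin{proposition}[Vanishing near regular degrees]
\label{prop:short}
Let $u$ be right-regular and $w$ left-regular. Let $r,j,h\ge1$, put
$k=r+j+h-1$, and suppose that
\[
 u\le j\le u+24,\qquad w-24\le k\le w\le c .
\]
If $[L_r,L_i]=0$ for $j\le i<j+h$, then $h\le9$. If also $h\ge2$, then
$a_j,a_{j+1},a_{j+2}$ are linearly dependent.
\end{proposition}

\begin{proof}
Take $s$ and $z$ from Lemma~\ref{lem:descent}. The two intervals
\[
 [j,j+z+1]\subseteq[u,u+z+25],
 \qquad
 [j+s,j+s+z]=[k-z,k]\subseteq[w-z-24,w]
\]
lie in $[1,c]$. By regularity, each contains at most
$q=\lfloor(z+26)/60\rfloor$ elements of $D$. Mark an integer $t\in[0,z+1]$
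if $j+t\in D$, or if $t\le z$ and $j+s+t\in D$. At most $2q$ integers are
marked.

Suppose that twelve consecutive integers $t,\ldots,t+11$ of $[0,z+1]$ are
unmarked. Then $[j+t,j+t+11]$ is tight, and the degrees in
$[j+s+t,j+s+t+10]$ are narrow. This contradicts
Lemma~\ref{lem:progression}(b), applied with $j+t$ and $10$ in place of $j$
and $z$. The unmarked integers therefore form at most $2q+1$ runs, each of
length at most $11$. Hence
\[
 z+2\le2q+11(2q+1)=24q+11 .
\]
It follows that $60q\le z+26\le24q+35$, so $q=0$. Thus $h\le z\le9$, and no
integer is marked. If $h\ge2$, Lemma~\ref{lem:progression}(a) now applies.
\end{proof}

\section{Brackets near the diagonal}
\label{sec:diagonal}

The aim of this section is the following proposition, from which
Theorem~\ref{thm:density} follows by counting.

\begin{proposition}[Three intervals]
\label{prop:three}
There is no integer $I\ge1$ with $3I+58\le c$ such that $I$ is right-regular
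and both $2I+58$ and $3I+58$ are left-regular.
\end{proposition}

Until the end of its proof, suppose that such an $I$ exists. The intervals
\[
 [I,I+58],\qquad[2I,2I+58],\qquad[3I,3I+58]
\]
are disjoint from $D$, and hence tight. Put
\[
 A_i=a_{I+i},\qquad B_{i,j}=[e_{I+i},e_{I+j}],\qquad
 U_i=B_{i,i+1},\qquad V_i=B_{i,i+2}.
\]
All the $B_{i,j}$ used below have $i,j\ge0$ and $i+j\le50$, so they lie in
narrow components. Equation \eqref{eq:jacobi} becomes
\begin{equation}
\label{eq:B}
 [x,B_{i,j}]=A_i(x)B_{i+1,j}+A_j(x)B_{i,j+1},
\end{equation}
and in particular
\begin{equation}
\label{eq:U}
 [x,U_i]=A_{i+1}(x)V_i .
\end{equation}
Choose $\rho$ such that $I+b$ starts a block whenever $0\le b\le54$ and
$b\equiv\rho\pmod4$. Then
\begin{equation}
\label{eq:pairs}
 \dim\spn{A_i,A_{i+1}}=2
 \qquad(2\le i\le54,\ i\equiv\rho\ \mathrm{mod}\ 2).
\end{equation}

\subsection{Adjacent brackets}

\begin{lemma}[Two consequences of the Jacobi identity]
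\label{lem:rules}
Let $0\le g_0\le g\le24$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $U_{g_0}=\cdots=U_g=0$, then $B_{i,j}=0$ whenever $g_0\le i\le j$
and $i+j\le2g+2$.
\item If $U_g\ne0$, then $V_g\ne0$. If moreover $i,j\ge0$, $i+j=2g+1$, and
$B_{i+1,j}\ne0$, then $A_i\in\spn{A_{g+1},A_j}$.
\end{enumerate}
In particular, for $1\le g\le24$,
\begin{equation}
\label{eq:span}
 U_g\ne0\quad\Longrightarrow\quad A_{g-1}\in\spn{A_{g+1},A_{g+2}} .
\end{equation}
\end{lemma}

\begin{proof}
For (a), use induction on $j-i$. The cases $j-i=0,1$ are immediate. For
$j-i\ge2$, equation \eqref{eq:B} gives
\[
 A_{j-1}(x)B_{i,j}=[x,B_{i,j-1}]-A_i(x)B_{i+1,j-1}=0,
\]
and $A_{j-1}\ne0$.

For (b), $V_g\ne0$ by \eqref{eq:U} and (L2). Write $B_{i,j}=\mu U_g$,
$B_{i+1,j}=\theta V_g$, and $B_{i,j+1}=\theta'V_g$. Equations \eqref{eq:B}
and \eqref{eq:U} give $\mu A_{g+1}=\theta A_i+\theta'A_j$, where
$\theta\ne0$. Finally, \eqref{eq:span} is the case $(i,j)=(g-1,g+2)$, for
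which $B_{i+1,j}=V_g$.
\end{proof}

\begin{lemma}[The end of a run of zeros]
\label{lem:last-zero}
Let $4\le i\le23$, and suppose that $U_i=0$ and $U_{i+1}\ne0$. Then
\[
 FA_i=FA_{i+2}=FA_{i+3},\qquad i\not\equiv\rho\pmod2,\qquad
 B_{i,i+4}\ne0,\qquad U_{i-1}\ne0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rules}, $V_i=0$ and $V_{i+1}\ne0$. Write
$B_{i,i+3}=\mu U_{i+1}$. Applying \eqref{eq:B} to $V_i=B_{i,i+2}$ gives
$A_i=-\mu A_{i+2}$, so $\mu\ne0$. Applying it to $B_{i,i+3}$ gives
\[
 \mu A_{i+2}(x)V_{i+1}=A_i(x)V_{i+1}+A_{i+3}(x)B_{i,i+4},
\]
that is,
\[
 A_{i+3}(x)B_{i,i+4}=-2A_i(x)V_{i+1}.
\]
As $2\ne0$ in $F$, we obtain $B_{i,i+4}\ne0$ and $FA_{i+3}=FA_i$. Thus
$A_{i+2}$ and $A_{i+3}$ are proportional, and \eqref{eq:pairs} shows that
$i\not\equiv\rho\pmod2$.

Suppose that $U_{i-1}=0$. Then $B_{i-1,i+3}=0$ by Lemma~\ref{lem:rules}(a),
and \eqref{eq:B} gives
\[
 0=A_{i-1}(x)B_{i,i+3}+A_{i+3}(x)B_{i-1,i+4}.
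\]
Since $B_{i,i+3}\ne0$, it follows that $A_{i-1}\in FA_{i+3}=FA_i$. This
contradicts \eqref{eq:pairs}, because $i-1\equiv\rho\pmod2$.
\end{proof}

\begin{lemma}[Nonvanishing of adjacent brackets]
\label{lem:nonzero}
We have $U_i\ne0$ for $4\le i\le18$.
\end{lemma}

\begin{proof}
If $U_{20}=\cdots=U_{24}=0$, then $B_{20,j}=0$ for $20\le j\le29$ by
Lemma~\ref{lem:rules}(a). This contradicts Proposition~\ref{prop:short} with
\[
 u=I,\qquad w=2I+58,\qquad r=j=I+20,\qquad h=10,\qquad k=2I+49 .
\]
Hence $U_g\ne0$ for some $g\in[20,24]$. No two consecutive terms of
$U_4,\ldots,U_g$ vanish, since the last such pair would contradict
Lemma~\ref{lem:last-zero}.

Now suppose that $U_i=0$ with $4\le i\le18$. Then $U_{i+1}\ne0$, so
Lemma~\ref{lem:last-zero} applies. By \eqref{eq:pairs}, the space
$P=\spn{A_{i+3},A_{i+4}}$ has dimension two, and it contains $A_i$ and
$A_{i+2}$.

If $U_{i+2}=0$, then $i+2<g$ and $U_{i+3}\ne0$. Lemma~\ref{lem:last-zero} at
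$i+2$ then gives $FA_{i+4}=FA_{i+2}=FA_{i+3}$, contrary to $\dim P=2$. So
$U_{i+2}\ne0$, and \eqref{eq:span} gives $A_{i+1}\in P$.

Next apply Lemma~\ref{lem:rules}(b) to $U_{i+1}$ and the pair $(i-1,i+4)$.
Since $B_{i,i+4}\ne0$, it gives $A_{i-1}\in\spn{A_{i+2},A_{i+4}}=P$. Thus
all of $A_{i-1},\ldots,A_{i+4}$ lie in $P$. But $i\not\equiv\rho\pmod2$, so
one of $I+i-1$ and $I+i+1$ starts a block, and the four forms of that block
cannot lie in a plane.
\end{proof}

\begin{lemma}[Independent triples]
\label{lem:triples}
For $7\le i\le18$, the forms $A_i,A_{i+1},A_{i+2}$ are linearly independent.
\end{lemma}

\begin{proof}
Put $T_i=\spn{A_i,A_{i+1},A_{i+2}}$. By Lemma~\ref{lem:nonzero} and
\eqref{eq:span},
\[
 T_3\subseteq T_4\subseteq\cdots\subseteq T_{18}.
\]
Choose $b\in[3,6]$ with $b\equiv\rho\pmod4$. The four forms of the block
starting at $I+b$ lie in $T_b+T_{b+1}\subseteq T_7$. Hence $\dim T_i=3$ for
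$7\le i\le18$.
\end{proof}

\subsection{The third interval}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
The elements $U_{14},V_{14},U_{15},V_{15}$ are nonzero and have degrees
$2I+29,\ldots,2I+32$. Write $B_{14,17}=\mu U_{15}$. By \eqref{eq:B} and
\eqref{eq:U}, the forms $a_{2I+29}$, $a_{2I+30}$, $a_{2I+31}$ are nonzero
multiples of
\[
 A_{15},\qquad A_{14}+\mu A_{16},\qquad A_{16},
\]
respectively. Consider the following three pairs $(r,j)$, each of which has
$r+j=3I+46$:
\[
 \begin{array}{c|c|c}
 r&j&\spn{a_r,a_j}\\ \hline
 2I+29&I+17&\spn{A_{15},A_{17}}\\
 2I+30&I+16&\spn{A_{14},A_{16}}\\
 2I+31&I+15&\spn{A_{15},A_{16}}
 \end{array}
\]
In each case $a_r$ and $a_j$ are independent, by Lemma~\ref{lem:triples}.

Suppose that $[e_r,e_j]=0$ for one of these pairs. Then \eqref{eq:jacobi}
and the independence of $a_r,a_j$ give $[e_r,e_{j+1}]=0$. Apply
Proposition~\ref{prop:short} with
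\[
 u=I,\qquad w=3I+58,\qquad h=2,\qquad k=3I+47 .
\]
It shows that $a_j,a_{j+1},a_{j+2}$ are dependent, contrary to
Lemma~\ref{lem:triples}.

Hence each of the three brackets $[e_r,e_j]$ is a nonzero multiple of
$e_{3I+46}$. By \eqref{eq:jacobi}, the nonzero form $a_{3I+46}$ lies in all
three planes of the table. The last two planes meet in $FA_{16}$, because
$A_{14},A_{15},A_{16}$ are independent. The first plane does not contain
$A_{16}$, because $A_{15},A_{16},A_{17}$ are independent. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
At least $(c-60)/3$ positive integers $I$ satisfy $3I+58\le c$. Each of them
fails one of the three regularity conditions in
Proposition~\ref{prop:three}. By Lemma~\ref{lem:covering} with $e=1,2,3$,
these conditions fail for at most $60\abs D$, $30\abs D$, and $20\abs D$
values of $I$, respectively. Hence $(c-60)/3\le110\abs D$.
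\end{proof}

\section{The second derived subgroup}
\label{sec:second-derived}

Let $G$ be as in Theorem~\ref{thm:main}. We use group notation; the argument
for Lie algebras is the same. Take $R=\Z_{(p)}$ for a $p$-group, and take
$R$ to be the ground field for a Lie algebra. Put $m=\cl(G'')$. We may
assume that $m\ge1$.

\subsection{The associated graded algebra}

Set $\nu_0=0$ and
\[
 \nu_t=\max\{i:\gamma_t(G'')\subseteq\gamma_i(G)\}\qquad(1\le t\le m).
\]
Since $G''\subseteq\gamma_4(G)$, we have $\nu_{t+1}\ge\nu_t+4$ for
$0\le t<m$. Put $c=\nu_m$, so that $c\ge4m$, and let
\[
 M=\bigoplus_{i=1}^cM_i,\qquad M_i=\gamma_i(G)/\gamma_{i+1}(G),
\]
be the graded Lie $R$-algebra of $G/\gamma_{c+1}(G)$. It is generated by
$M_1$, and every $M_i$ is nonzero because $\gamma_c(G)\ne1$.

Let $J_c=0$. For $i<c$, let $J_i$ consist of the elements of $M_i$ killed by
every product of $c-i$ operators $\ad x$ with $x\in M_1$. The sum
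$J=\bigoplus J_i$ is stable under $\ad M_1$, and is therefore an ideal. If
$y\in M_i$, $i<c$, and $[M_1,y]\subseteq J_{i+1}$, then $y\in J_i$. Thus
\[
 L=M/J
\]
is admissible. Its components are all nonzero, so $L_i=M_i$ whenever $M_i$
has length one.

\subsection{The defect set}

Define
\[
 D=\{i\in[1,c]:M_i\text{ has length at least }2\}
 \ \cup\ \bigcup_{t=0}^{m-1}[\nu_t+2,\nu_{t+1}-3].
\]
The first set has at most $\ell(G)-c$ elements. The interval indexed by $t$
has $\nu_{t+1}-\nu_t-4$ elements, and these numbers sum to $c-4m$. Hence
\begin{equation}
\label{eq:size}
 \abs D\le\ell(G)-4m .
\end{equation}

\begin{lemma}
\label{lem:defect}
The set $D$ is a nonempty defect set for $L$.
\end{lemma}

\begin{proof}
Since $[M_1,M_1]=M_2\ne0$, we have $1\in D$. Let $[j,j']\subseteq[1,c]$ be
disjoint from $D$. For every degree $i$ in this interval, $L_i=M_i$ has
length one. If $j'<j+4$, there is nothing more to prove, so assume that
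$j'\ge j+4$.

Let $t\ge1$ be least with $\nu_t\ge j$. If $\nu_t\ge j+4$, then
$j+1\in[\nu_{t-1}+2,\nu_t-3]\subseteq D$, which is excluded. Hence
$j\le\nu_t\le j+3$. Moreover, if $j\le\nu_\tau\le j'-4$, then $\tau<m$ and
$\nu_\tau+2\notin D$, so $\nu_{\tau+1}=\nu_\tau+4$. By induction, every
$b\in[j,j'-4]$ with $b\equiv\nu_t\pmod4$ satisfies
\[
 b=\nu_\tau,\qquad b+4=\nu_{\tau+1}
\]
for some $\tau\ge1$. We show that such a $b$ starts a block.

We have $\gamma_{\tau+1}(G'')\subseteq[G'',\gamma_b(G)]$, and this subgroup
is not contained in $\gamma_{b+5}(G)$. The image of $G''$ in $M_4$ is
$[M_2,M_2]$, so $[[M_2,M_2],M_b]\ne0$. Since $M_{b+4}=L_{b+4}$, it follows
that
\[
 [[L_2,L_2],L_b]\ne0 .
\]
Define forms $\omega,\omega'$ on $L_2$ by $[y,e_b]=\omega(y)e_{b+2}$ and
$[y,e_{b+2}]=\omega'(y)e_{b+4}$. Then
\[
 [[y,y'],e_b]
 =\bigl(\omega(y')\omega'(y)-\omega(y)\omega'(y')\bigr)e_{b+4},
\]
so $\omega$ and $\omega'$ are linearly independent. On the generators
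$[x,x']$ of $L_2$,
\[
 \omega([x,x'])=a_b(x')a_{b+1}(x)-a_b(x)a_{b+1}(x'),
\]
and $\omega'$ is given by the same formula with $b+2$ in place of $b$. Hence
$a_b\wedge a_{b+1}$ and $a_{b+2}\wedge a_{b+3}$ are linearly independent.
Equivalently, $\spn{a_b,a_{b+1}}$ and $\spn{a_{b+2},a_{b+3}}$ are distinct
planes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:defect} and Theorem~\ref{thm:density},
\[
 4m\le c\le330\abs D+60\le400\abs D .
\]
Together with \eqref{eq:size}, this gives $\ell(G)\ge4m+m/100$.
\end{proof}

\section{Finite soluble groups}
\label{sec:soluble}

\subsection{Commutator chains}

Let $G$ be a finite soluble group. For normal subgroups $A$ and $N$, write
$[A,{}_tN]$ for the left-normed commutator with $t$ copies of $N$. The three
subgroup lemma gives $[A,{}_tN']\subseteq[A,{}_{2t}N]$.

\begin{lemma}[Length of a commutator chain]
\label{lem:chain}
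Let $1<\beta\le2$ and $0<\kappa\le1$. Suppose that, for every $m\ge0$, each
chief factor of $G$ not centralized by $G^{(m)}$ has composition length at
least $2\kappa\beta^{m+1}$.

Let $m\ge0$ and $t\ge1$, and let $B\subseteq A$ be normal subgroups of $G$
such that $G^{(m)}$ centralizes every chief factor of $G$ between $B$ and
$A$. If $[A,{}_tG^{(m)}]\not\subseteq B$, then
\[
 \ell(A/B)\ge\kappa t\beta^m .
\]
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, there must be more than $t$ chief
factors between $B$ and $A$, and the bound follows.

Let $m\ge1$ and put $N=G^{(m-1)}$. Refine $B\subseteq A$ to part of a chief
series of $G$, and let $b$ be the number of its factors not centralized by
$N$. These factors separate $b+1$ sections $A_s/B_s$, possibly trivial,
whose chief factors are all centralized by $N$. Let $t_s\ge0$ be least with
$[A_s,{}_{t_s+1}N']\subseteq B_s$. Each of the $b$ separating factors is
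centralized by $N'$. Hence $\sum_s(t_s+1)+b$ successive commutators with
$N'$ carry $A$ into $B$, and so
\[
 t\le\sum_st_s+2b .
\]
If $t_s\ge1$, then $[A_s,{}_{2t_s}N]\not\subseteq B_s$, and the induction
hypothesis gives
\[
 \ell(A_s/B_s)\ge2\kappa t_s\beta^{m-1}\ge\kappa t_s\beta^m .
\]
Each separating factor has length at least $2\kappa\beta^m$. Adding these
contributions gives
\[
 \ell(A/B)\ge\kappa\beta^m\Bigl(\sum_st_s+2b\Bigr)\ge\kappa t\beta^m .
 \qedhere
\]
\end{proof}

\subsection{Irreducible linear groups}

We use two published bounds. A soluble completely reducible subgroup of
$\mathrm{GL}_r(\mathbf F_p)$ has derived length at most $5\log_9(r/8)+8$, by
Newman \cite{Newman1972}. If its order is odd, its derived length is at most
$2\log_7r+2$, by the results of P\'alfy \cite{Palfy1990}. See also
\cite{Glasby2007}.

\begin{proof}[Proof of Theorem~\ref{thm:soluble}]
Suppose that a chief factor of order $p^r$ is not centralized by $G^{(m)}$.
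Then $G$ induces on it an irreducible linear group of degree $r$ and derived
length at least $m+1$. Newman's bound gives $r\ge8\cdot9^{(m-7)/5}$. If
$\abs G$ is odd, P\'alfy's bound gives $r\ge7^{(m-1)/2}$, and since $r\ge1$
this implies $r\ge2^{m-1}$. Thus the hypothesis of Lemma~\ref{lem:chain}
holds with
\[
 (\beta,\kappa)=(9^{1/5},\,4\cdot9^{-8/5}),
\]
and also with $(\beta,\kappa)=(2,1/8)$ when $\abs G$ is odd.

If some chief factor is not centralized by $G^{(d-1)}$, then
$\ell(G)\ge2\kappa\beta^d$. Otherwise apply Lemma~\ref{lem:chain} with
$A=G$, $B=1$, $t=1$, and $m=d-1$, noting that
$[G,G^{(d-1)}]\supseteq G^{(d)}\ne1$. In both cases
$\ell(G)\ge\kappa\beta^{d-1}$, which gives the two stated bounds.
\end{proof}

\end{document}
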